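\documentclass[oneside]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1:}}{\hfill$\square$\vskip.4cm}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\inv}{\operatorname{inv}}

\title{The Longest Increasing Subsequence of a Random Mallows Permutation by Cutting Off Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Mallows permutation is a random element $\pi$ of $S_n$ drawn with weight
$q^{\inv(\pi)}$. Mueller and Starr found the weak law of large numbers for its
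longest increasing subsequence when $n(1-q)$ converges to a real number. We give
a short proof of their theorem whose only outside input is the uniform case
$q=1$. Cutting a small corner off a Mallows permutation leaves a smaller Mallows
permutation, and the corner is nearly uniform. Repeating the cut shows that the
length is $\sum_{k=1}^n(1+q+\dots+q^{k-1})^{-1/2}+o(\sqrt n)$ in probability.
The proof needs neither the limiting density of the permutation nor a
variational problem over curves.
\end{abstract}

\section{Main Result}
\label{sec:main}

The purpose of this paper is to derive the law of large numbers for the longest
increasing subsequence of a Mallows permutation from the one for a uniform
permutation, by elementary means. After the definitions and the statement, we
compare the argument with earlier work.

For $q>0$, the $\textrm{Mallows}(n,q)$ measure \cite{Mallows} on $S_n$ is
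$$
\mu_{n,q}(\{\pi\})\,=\,\frac{q^{\inv(\pi)}}{\sum_{\sigma\in S_n}q^{\inv(\sigma)}}\,,
\qquad
\inv(\pi)\,=\,\#\{(i,j):\ i<j,\ \pi_i>\pi_j\}\,.
$$
If $w$ is a finite sequence of distinct numbers, $\ell(w)$ denotes the greatest
length of an increasing subsequence of $w$. It depends only on the
\emph{pattern} of $w$, the permutation whose entries are in the same relative
order, and it is $0$ when $w$ is empty. We write $[k]_q=1+q+\dots+q^{k-1}$.

We will prove the following theorem of Mueller and Starr \cite{MuellerStarr},
which answered a question of Borodin, Diaconis and Fulman \cite{BDF}.

\begin{thm}
\label{thm:main}
Let $q_n>0$ satisfy $n(1-q_n)\to\beta\in\R$. Then for every $\epsilon>0$,
$$
\lim_{n\to\infty}\mu_{n,q_n}\big\{\pi\in S_n:\
|n^{-1/2}\ell(\pi)-\mathcal L(\beta)|<\epsilon\big\}\,=\,1\,,
$$
where
\begin{equation}
\label{eq:L}
\mathcal L(\beta)\,=\,
\begin{cases}
2\beta^{-1/2}\sinh^{-1}(\sqrt{e^\beta-1}) & \text{if $\beta>0$,}\\
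2 & \text{if $\beta=0$,}\\
2|\beta|^{-1/2}\sin^{-1}(\sqrt{1-e^\beta}) & \text{if $\beta<0$.}
\end{cases}
\end{equation}
\end{thm}

\begin{remark}
The three cases are the limit of one expression. The proof shows that
$n^{-1/2}(\ell(\pi)-A_n)\to0$ in probability, where
\begin{equation}
\label{eq:A}
A_n\,=\,\sum_{k=1}^n\frac1{\sqrt{[k]_{q_n}}}\,.
\end{equation}
The sign of $\beta$ plays no part until this sum is evaluated.
\end{remark}

The one result that we quote without proof is due to Vershik and Kerov
\cite{VershikKerov} and Logan and Shepp \cite{LoganShepp}. It is the case
$q_n\equiv1$ of the theorem, and it is also assumed in \cite{MuellerStarr}.

\begin{proposition}
\label{prop:uniform}
If $\tau_k$ is uniformly distributed on $S_k$, then $k^{-1/2}\ell(\tau_k)\to2$ in
probability as $k\to\infty$.
\end{proposition}

Mueller and Starr begin with Starr's theorem \cite{Starr} on the limiting density
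of the points $(i/n,\pi_i/n)$. They couple the points in each small box to
i.i.d.\ points by resampling a Boltzmann-Gibbs measure. Following Deuschel and
Zeitouni \cite{DZ}, they then optimize over paths of boxes, pass to a variational
problem over curves, and solve it. Parts of this argument have since been
simplified. Starr and Walters \cite{StarrWalters} found a more direct route to
the density, and Jin \cite{Jin} streamlined the estimate for a small box in the
course of studying longest common subsequences. Both improvements leave the
overall scheme in place. The recent law of large numbers of Borga and Dubach
\cite{BorgaDubach} for Luce permutations also goes through a limiting density and
the variational problem of \cite{DZ}.

Bhatnagar and Peled \cite{BP} studied monotone subsequences using Mallows'
construction of $\pi$ from independent random variables, as we do. They proved
that $\ell(\pi)\sim n\sqrt{1-q_n}$ in probability when $q_n\to1$ and
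$n(1-q_n)\to\infty$. Their proof takes Theorem \ref{thm:main} as an input.

We keep from \cite{DZ,MuellerStarr} the idea of comparing a small box with a
uniform permutation. The difference is that we only ever look at boxes in the
lower left corner, where the distribution can be read off from the definition.
Informally, the $a\times b$ corner of a $\textrm{Mallows}(m,q)$ permutation holds
about $ab/[m]_q$ points, in nearly uniform order. So it contributes about
\begin{equation}
\label{eq:idea}
2\sqrt{ab/[m]_q}\,\le\,(a+b)/\sqrt{[m]_q}
\end{equation}
to an increasing subsequence, with equality for a square. Above and to the right
of the corner lies a Mallows permutation of size about $m-a-b$. Each unit of size
is therefore worth $[m]_q^{-1/2}$, which gives (\ref{eq:A}). Since the law of the
remainder depends only on $a+b$, there is no path to keep track of. Inequality
(\ref{eq:idea}) is all that is left of the variational calculation in
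\cite[Lemma 3.3]{MuellerStarr}. For $q=1$, the sum (\ref{eq:A}) is familiar as an
upper bound on the mean of $\ell$; see Pilpel \cite{Pilpel}.

Sections \ref{sec:code} through \ref{sec:completion} contain the main argument.
It uses four short lemmas, whose proofs are collected in Sections
\ref{sec:lemmas} and \ref{sec:couplingproof}.

\section{The Lehmer code}
\label{sec:code}

From now on $q=q_n$, also for permutations of size $m<n$. We write $L_m$ for a
random variable with the law of $\ell$ under $\mu_{m,q}$. Since
$n\log q_n\to-\beta$, we may fix $B$ with $n|\log q_n|\le B$ for all $n$. Then
\begin{equation}
\label{eq:B}
e^{-Bk/n}\le q^k\le e^{Bk/n}
\quad\text{and}\quad
e^{-B}k\le[k]_q\le e^Bk
\qquad(0\le k\le n)\,.
\end{equation}

The \emph{Lehmer code} of $\pi\in S_m$ is the sequence
$$
c_i\,=\,\#\{j>i:\ \pi_j<\pi_i\}\,,\qquad i=1,\dots,m\,.
$$
The entry $\pi_i$ is the $(c_i+1)$st smallest value not among
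$\pi_1,\dots,\pi_{i-1}$. Thus the code is a bijection from $S_m$ to
$\prod_i\{0,\dots,m-i\}$, and $\inv(\pi)=\sum_ic_i$. It follows that under
$\mu_{m,q}$ the $c_i$ are independent, with
\begin{equation}
\label{eq:code}
\Pb\{c_i=c\}\,=\,\frac{q^c}{[m-i+1]_q}\qquad(0\le c\le m-i)\,.
\end{equation}
The entries $\pi_1,\dots,\pi_{i-1}$ are functions of $c_1,\dots,c_{i-1}$. Given
these entries, the event $\{\pi_i=j\}$ is either impossible or equal to
$\{c_i=c\}$ for a single $c<j$. Hence
\begin{equation}
\label{eq:next}
\Pb\{\pi_i=j\,|\,\pi_1,\dots,\pi_{i-1}\}\,\le\,\max_{0\le c<j}\Pb\{c_i=c\}\,.
\end{equation}

We need two more facts of a standard kind. The first is the consistency of the
Mallows measures, versions of which appear in \cite[Section 2]{BP} and
\cite[Lemma 4.4]{MuellerStarr}. The second is the usual first moment bound, which
will start our recursion.

\begin{lemma}
\label{lem:delete}
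Let $\pi$ be $\textrm{Mallows}(m,q)$. Deleting its first entry leaves a sequence
with a $\textrm{Mallows}(m-1,q)$ pattern. So does deleting its last entry, and so
does deleting its smallest entry.
\end{lemma}

\begin{lemma}
\label{lem:crude}
If $1\le m\le n/2$, then $\Pb\{L_m\ge6e^B\sqrt m\}\le2^{-\sqrt m}$.
\end{lemma}

\section{Cutting off a corner}
\label{sec:cut}

Let $\pi\in S_m$. For $0\le a,b\le m$ we define two subsequences of $\pi$, the
\emph{corner} and its analogue for the code:
$$
C(a,b)\,=\,(\pi_i:\ i\le a,\ \pi_i\le b)\,,\qquad
C^*(a,b)\,=\,(\pi_i:\ i\le a,\ c_i<b)\,.
$$
For $a+b\le m$, the \emph{remainder} $R(a,b)$ is formed in two stages. First
delete $\pi_1,\dots,\pi_a$, and then delete the $b$ smallest entries that are
left. If $\pi$ is $\textrm{Mallows}(m,q)$, then $a+b$ applications of Lemma
\ref{lem:delete} give
\begin{equation}
\label{eq:remainder}
\ell(R(a,b))\,\stackrel{\mathcal D}{=}\,L_{m-a-b}\,.
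\end{equation}

The next lemma is deterministic. Part (b) adapts a common device in last passage
percolation, which is to split a path where it crosses an antidiagonal.

\begin{lemma}
\label{lem:cut}
Let $\pi\in S_m$.
\begin{itemize}
\item[(a)] If $a+b\le m$, then $\ell(\pi)\ge\ell(C^*(a,b))+\ell(R(a,b))$.
\item[(b)] Let $r,h$ be positive integers, and put $d=rh$ and $D=d+3h$. Suppose
that $D\le m$ and that $C(D,D)$ has at most $h$ entries. Then
$$
\ell(\pi)\,\le\,\ell(C(a+h,b+2h))+\ell(R(a,b))
$$
for at least one of the $r+1$ pairs $(a,b)$ with $a\in\{0,h,\dots,rh\}$ and
$b=d-a$.
\end{itemize}
\end{lemma}

\section{Coupling a corner to IID variables}
\label{sec:coupling}

Fix $\epsilon\in(0,1/2)$ and an even integer $r\ge3/\epsilon$. For a small
$\delta>0$ and $n\ge1/\delta$, put
$$
h=\lfloor\delta n\rfloor\,,\qquad d=rh\,,\qquad D=d+3h\le(1+\epsilon)d\,.
$$
In this section $\epsilon n\le m\le n$ and $\pi$ is $\textrm{Mallows}(m,q)$. We
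fix $\delta$, depending only on $\epsilon$, $r$ and $B$, so small that
\begin{equation}
\label{eq:small}
2D\le\epsilon n\,,\qquad 4D^2\le h\,[m]_q\,,
\end{equation}
and
\begin{equation}
\label{eq:flat}
\frac{1-\epsilon}{[m]_q}\,\le\,\Pb\{c_i=c\}\,\le\,\frac{1+\epsilon}{[m]_q}
\qquad(1\le i\le D,\ 0\le c<D)\,.
\end{equation}
This is possible by (\ref{eq:code}), because $D/n\le(r+3)\delta$ and, by
(\ref{eq:B}),
$$
\frac{D^2}{h\,[m]_q}\le\frac{(r+3)^2e^B\delta}{\epsilon}\,,\qquad
|\log q^c|\le\frac{BD}n\,,\qquad
0\le1-\frac{[m-i+1]_q}{[m]_q}\le\frac{e^{2B}D}{\epsilon n}\,.
$$

We say that $\tau$ is a \emph{uniform permutation of random size $K$} if $K$ is a
sum of independent Bernoulli variables and, given $K$, the permutation $\tau$ is
uniform on $S_K$.

\begin{lemma}
\label{lem:coupling}
Let $1\le a,b\le D$.
\begin{itemize}
\item[(a)] One can couple $\pi$ with a uniform permutation $\tau$ of random size
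$K$, where $\E K\ge(1-\epsilon)ab/[m]_q$, so that $\ell(C^*(a,b))\ge\ell(\tau)$.
\item[(b)] One can couple $\pi$ with a uniform permutation $\tau$ of random size
$K$, where $\E K=(1+\epsilon)ab/[m]_q$, so that $\ell(C(a,b))\le\ell(\tau)$ and
$C(a,b)$ has at most $K$ entries.
\end{itemize}
\end{lemma}

Together with Lemma \ref{lem:cut}, this gives one step of the recursion.

\begin{corollary}
\label{cor:step}
Let $\Delta_m=d/\sqrt{[m]_q}$. As $n\to\infty$, uniformly in
$\epsilon n\le m\le n$ and $x\in\R$,
\begin{align}
\label{eq:lower}
\Pb\{L_m<x+(1-\epsilon)\Delta_m\}\,&\le\,\Pb\{L_{m-d}<x\}+o(1)\,,\\
\label{eq:upper}
\Pb\{L_m>x+(1+\epsilon)^2\Delta_m\}\,&\le\,(r+1)\,\Pb\{L_{m-d}>x\}+o(1)\,.
\end{align}
\end{corollary}

\begin{proofof}{Corollary \ref{cor:step}}
We will apply Lemma \ref{lem:coupling} only to corners with both sides at least
$h$, for which $\E K\ge(1-\epsilon)e^{-B}h^2/n\to\infty$. Since
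$\operatorname{Var}K\le\E K$, Chebyshev's inequality and Proposition
\ref{prop:uniform} give
\begin{equation}
\label{eq:LLN}
\frac K{\E K}\to1\quad\text{and}\quad\frac{\ell(\tau)}{2\sqrt{\E K}}\to1
\end{equation}
in probability, uniformly in $m$ and in the sides.

For the lower bound, take $a=b=d/2$. In Lemma \ref{lem:coupling}(a) we have
$2\sqrt{\E K}\ge(1-\epsilon)^{1/2}\Delta_m$. So
$\ell(C^*(a,b))\ge(1-\epsilon)\Delta_m$ with probability $1-o(1)$. Lemma
\ref{lem:cut}(a) and (\ref{eq:remainder}) now give (\ref{eq:lower}).

For the upper bound, first apply Lemma \ref{lem:coupling}(b) to $C(D,D)$. Here
$\E K\le h/2$ by (\ref{eq:small}), so the hypothesis of Lemma \ref{lem:cut}(b)
holds with probability $1-o(1)$. Next apply it to each of the $r+1$ corners
$C(a+h,b+2h)$. The two sides add up to $D$, so their product is at most $D^2/4$,
and
$$
2\sqrt{\E K}\,\le\,(1+\epsilon)^{1/2}D/\sqrt{[m]_q}\,\le\,(1+\epsilon)^{3/2}\Delta_m\,.
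$$
By (\ref{eq:LLN}) and Lemma \ref{lem:cut}(b), with probability $1-o(1)$,
$$
\ell(\pi)\,\le\,(1+\epsilon)^2\Delta_m+\max_{a\in\{0,h,\dots,rh\}}\ell(R(a,d-a))\,.
$$
A union bound and (\ref{eq:remainder}) give (\ref{eq:upper}).
\end{proofof}

\section{Completion of the Proof}
\label{sec:completion}

Keep $\epsilon$, $r$ and $\delta$ fixed as above. Let $m_k=n-kd$, and let $T$ be
the first $k$ with $m_k<\epsilon n$. Then $\epsilon n/2\le m_T<\epsilon n$, and
$T\le n/d$ stays bounded as $n\to\infty$. Put
$\Sigma_n=\sum_{k=0}^{T-1}\Delta_{m_k}$. Applying Corollary \ref{cor:step} with
$m=m_0,\dots,m_{T-1}$, and then Lemma \ref{lem:crude} with $m=m_T$, we obtain
\begin{equation}
\label{eq:iterated}
\begin{split}
\Pb\{L_n<(1-\epsilon)\Sigma_n\}\,&\le\,\Pb\{L_{m_T}<0\}+o(1)\,=\,o(1)\,,\\
\Pb\{L_n>(1+\epsilon)^2\Sigma_n+6e^B\sqrt{\epsilon n}\}\,
&\le\,(r+1)^T\,2^{-\sqrt{\epsilon n/2}}+o(1)\,=\,o(1)\,.
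\end{split}
\end{equation}

We next compare $\Sigma_n$ with $A_n$. Since $[j]_q$ increases with $j$,
$$
\sum_{m_k\le j<m_k+d}[j]_q^{-1/2}\,\le\,\Delta_{m_k}\,\le\,
\sum_{m_k-d<j\le m_k}[j]_q^{-1/2}\qquad(0\le k<T)\,.
$$
The ranges on the right are disjoint subsets of $\{1,\dots,n\}$. Those on the left
cover every integer in $[2\epsilon n,n]$. Also, (\ref{eq:B}) gives
$\sum_{j\le y}[j]_q^{-1/2}\le2e^{B/2}\sqrt y$ for $0\le y\le n$. Therefore
$$
0\,\le\,A_n-\Sigma_n\,\le\,2e^{B/2}\sqrt{2\epsilon n}
\qquad\text{and}\qquad A_n\,\le\,2e^{B/2}\sqrt n\,.
$$
With (\ref{eq:iterated}), this shows that $|L_n-A_n|\le12e^B\sqrt{\epsilon n}$
with probability $1-o(1)$. As $\epsilon$ is arbitrary, $n^{-1/2}(L_n-A_n)\to0$ in
probability.

It remains to evaluate the sum. Uniformly in $0\le j\le n$ we have
$q^j=e^{-\beta j/n}(1+o(1))$. So for $0<s\le1$,
$$
n^{-1}\big[\lceil sn\rceil\big]_q\,\longrightarrow\,g(s):=\int_0^se^{-\beta u}\,du\,,
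$$
and the left side is at least $e^{-B}s$. We use dominated convergence, and then
the substitution $t=\sqrt{g(s)}$ together with $g'=1-\beta g$:
$$
\frac{A_n}{\sqrt n}\,=\,\int_0^1\Big(n^{-1}\big[\lceil sn\rceil\big]_q\Big)^{-1/2}ds
\,\longrightarrow\,\int_0^1\frac{ds}{\sqrt{g(s)}}
\,=\,\int_0^{\sqrt{g(1)}}\frac{2\,dt}{1-\beta t^2}\,.
$$
The last integral equals $2$ if $\beta=0$. It equals
$2\beta^{-1/2}\tanh^{-1}\sqrt{1-e^{-\beta}}$ if $\beta>0$, and
$2|\beta|^{-1/2}\tan^{-1}\sqrt{e^{-\beta}-1}$ if $\beta<0$. These agree with
(\ref{eq:L}), because $\tanh^{-1}z=\sinh^{-1}(z/\sqrt{1-z^2})$ and
$\tan^{-1}z=\sin^{-1}(z/\sqrt{1+z^2})$. This proves Theorem \ref{thm:main}, given
the four lemmas.

\section{Proofs of Lemmas \ref{lem:delete}, \ref{lem:crude} and \ref{lem:cut}}
\label{sec:lemmas}

\begin{proofof}{Lemma \ref{lem:delete}}
Let $\sigma$ be the pattern that is left, and let $c$ be the number of inversions
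involving the deleted entry. In the three cases, $c$ is $\pi_1-1$, $m-\pi_m$ and
$\pi^{-1}(1)-1$. In each case $\pi\mapsto(\sigma,c)$ is a bijection from $S_m$ to
$S_{m-1}\times\{0,\dots,m-1\}$, and $q^{\inv(\pi)}=q^{\inv(\sigma)}q^c$. Summing
over $c$ proves the lemma.
\end{proofof}

\begin{proofof}{Lemma \ref{lem:crude}}
By Lemma \ref{lem:delete} we may take $L_m=\ell(\pi_1,\dots,\pi_m)$, where $\pi$
is $\textrm{Mallows}(n,q)$. For $i\le n/2$, the conditional probabilities in
(\ref{eq:next}) are at most $2e^{2B}/n$, by (\ref{eq:B}) and (\ref{eq:code}). An
increasing subsequence is determined by its set of positions and its set of
values. So for $k=\lceil6e^B\sqrt m\rceil$, using $k!\ge(k/e)^k$,
$$
\Pb\{L_m\ge k\}\,\le\,\binom mk\binom nk\Big(\frac{2e^{2B}}n\Big)^k
\,\le\,\Big(\frac{2e^{2B+2}m}{k^2}\Big)^k\,\le\,\Big(\frac{e^2}{18}\Big)^k\,.
$$
This is at most $2^{-k}\le2^{-\sqrt m}$.
\end{proofof}

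\begin{proofof}{Lemma \ref{lem:cut}}
(a) An entry of $C^*(a,b)$ exceeds fewer than $b$ of the numbers
$\pi_{a+1},\dots,\pi_m$. An entry of $R(a,b)$ exceeds at least $b$ of them. So
every entry of $R(a,b)$ is both later and larger than every entry of $C^*(a,b)$,
and increasing subsequences of the two can be concatenated.

(b) For each of the $r+1$ pairs $(a,b)$, the hypothesis implies that at most $h$
of the values $1,\dots,b+h$ occur in the first $a$ positions. At least $b$ of them
survive the first stage of forming $R(a,b)$. Hence
\begin{equation}
\label{eq:second}
\text{every entry deleted in the second stage of forming $R(a,b)$ is at most $b+h$.}
\end{equation}

Let $S$ be a longest increasing subsequence of $\pi$. Among these pairs, choose
the one with the smallest $a$ such that all entries of $S$ in positions greater
than $a+h$ belong to $R(a,b)$. There is such a pair, since $(d,0)$ qualifies. It
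suffices to show that every entry $\pi_i$ of $S$ outside $R(a,b)$ belongs to
$C(a+h,b+2h)$.

By the choice of $a$ we have $i\le a+h$. If $i>a$, then $\pi_i\le b+h$ by
(\ref{eq:second}). If $i\le a$, then $a\ge h$, and by minimality $S$ has an entry
$\pi_j$ with $j>a$ that is not in $R(a-h,b+h)$. Since $S$ is increasing,
(\ref{eq:second}) for the pair $(a-h,b+h)$ gives $\pi_i<\pi_j\le b+2h$.
\end{proofof}

\section{Proof of Lemma \ref{lem:coupling}}
\label{sec:couplingproof}

In both parts, $\tau$ will be the pattern of a sample that is conditionally
i.i.d.\ with a continuous distribution, given its index set. Such a pattern is
uniform given its size.

\begin{proofof}{part (a)}
Let $I=\{i\le a:\ c_i<b\}$ and $K=|I|$. This is a sum of independent Bernoulli
variables, and $\E K\ge(1-\epsilon)ab/[m]_q$ by (\ref{eq:flat}). Since
$a+b\le m$, formula (\ref{eq:code}) shows that, given $I$, the variables
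$(c_i)_{i\in I}$ are i.i.d., with mass $q^c/[b]_q$ at each $c\in\{0,\dots,b-1\}$.
Let $V_1,\dots,V_a$ be i.i.d.\ uniform on $(0,1)$ and independent of $\pi$, and
let $\tau$ be the pattern of $(c_i+V_i)_{i\in I}$.

If $i<j$ and $\pi_i>\pi_j$, then $c_i>c_j$, because $c_i$ counts the index $j$ as
well as every index counted by $c_j$. Therefore, for $i<j$,
$$
c_i+V_i<c_j+V_j\quad\Longrightarrow\quad c_i\le c_j
\quad\Longrightarrow\quad\pi_i<\pi_j\,.
$$
Thus each increasing subsequence of $\tau$ gives an increasing subsequence of
$C^*(a,b)=(\pi_i)_{i\in I}$ of the same length.
\end{proofof}

\begin{proofof}{part (b)}
Let $p=(1+\epsilon)/[m]_q$. By (\ref{eq:small}), $b\le D\le1/p$. Let
$U_1,\dots,U_a$ be i.i.d.\ uniform on $(0,1/p]$, and let $\tau$ be the pattern of
those $U_i$ that are at most $b$. Its size $K$ is binomial with mean $abp$.

We generate $\pi$ from left to right. At step $i\le a$, let $p_j$ be the
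conditional probability under $\mu_{m,q}$ that $\pi_i=j$, given the entries
already generated. By (\ref{eq:next}) and (\ref{eq:flat}), $p_j\le p$ for
$j\le b$. So we can partition $(0,1/p]$ into sets $J_1,\dots,J_m$, where $J_j$ has
length $p_j/p$, in such a way that
$$
J_j\,=\,(j-1,\,j-1+p_j/p]\,\subseteq\,(j-1,j]\qquad\text{for }j\le b\,.
$$
Set $\pi_i=j$ when $U_i\in J_j$. After step $a$, draw the remaining entries from
their conditional law. Then $\pi$ is $\textrm{Mallows}(m,q)$, and every entry
$\pi_i$ of $C(a,b)$ satisfies $\pi_i-1<U_i\le\pi_i\le b$. Hence $C(a,b)$ has the
same pattern as a subsequence of $\tau$, which gives both claims.
\end{proofof}

\end{document}
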